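\documentclass[11pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newenvironment{proof}{\noindent {\em Proof.}}{\hfill q.e.d.\medskip}
\newenvironment{main}[1]{\vskip 10pt\noindent{\bf Theorem #1}\hskip 6pt\it}{\vskip 10pt}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Mean Curvature Flow of Cycles\\ in Calibrated Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be any parallel calibration on $\R^n$, and let $T_0$ be an integral cycle that agrees with a calibrated cone outside a compact set. We prove that $T_0$ has a weak mean curvature flow, defined for all time, all of whose limits are calibrated. The calibration defect decays at least like $1/t$. No smallness, positivity or regularity is assumed. In particular, every such surface in $\C^2$ flows to algebraic curves. We also prove that, in dimension and codimension at least two, the smooth flow preserves the positivity of a parallel calibration only for surfaces in K\"ahler-Einstein four-manifolds.
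\end{abstract}

\section{Introduction}

Let $\alpha$ be a parallel $k$-form of comass one on a Riemannian manifold $M^n$. On an oriented $k$-dimensional submanifold, write $*\alpha$ for the value of $\alpha$ on the unit tangent $k$-vector. The submanifold is calibrated if $*\alpha\equiv1$, and then it minimizes volume \cite{hl}. It is almost calibrated if $*\alpha>0$.

Motivated by Yau's problem of deforming symplectic submanifolds to holomorphic ones, M.-T. Wang \cite{w1} asked whether the mean curvature flow takes almost calibrated submanifolds to calibrated ones. He proved that the condition $*\alpha>0$ is preserved when $\alpha$ is the K\"ahler form of a K\"ahler-Einstein surface; see also \cite{ct,cl}. He obtained long time existence and convergence under a second positivity condition, which makes the surface locally a graph. Other preserved conditions of graphical type appear in \cite{w2,w3}.

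This article treats the question for all parallel calibrations together. We first show that Wang's preservation theorem has no analogue in any other calibrated geometry.

\begin{main}{A}
Let $\alpha$ be a parallel calibrating $k$-form on a connected manifold $M^n$, with $2\le k\le n-2$, and let $\Sigma$ be a closed almost calibrated submanifold. Unless $n=4$ and $\alpha$ is the K\"ahler form of a K\"ahler-Einstein metric, $\Sigma$ can be deformed through almost calibrated submanifolds to one whose mean curvature flow, while still smooth, reaches $*\alpha<0$ at some point.
\end{main}

This covers the associative, coassociative, Cayley, special Lagrangian and quaternionic calibrations, and the K\"ahler calibrations in complex dimension at least three. (In the special Lagrangian case the submanifolds are not required to be Lagrangian.)

We therefore replace the pointwise condition by an integral quantity, the excess $\int(1-*\alpha)\,d\mu$, and let the flow pass through singularities. A weak mean curvature flow will be an integral Brakke flow $\mu_t$ that carries a continuous family of integral cycles $T_t$; see Definition \ref{weak}. A calibrated cone is a dilation invariant integral cycle in $\R^n$ with $*\alpha=1$ almost everywhere. Its singularities and multiplicities are arbitrary. We write $\|T\|$ for the mass measure of $T$.

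\begin{main}{B}
Let $C$ be a cone calibrated by a constant $k$-form $\alpha$ on $\R^n$, and let $T_0$ be an integral $k$-cycle such that $T_0-C$ has compact support. Then $T_0$ has a weak mean curvature flow, defined for all time, whose excess $E(t)$ satisfies
\[
\int_0^\infty E(t)\,dt\le\frac{Y_0}{k},\qquad E(t)\le\frac{Y_0}{kt},
\]
where $Y_0=\frac12\int|x|^2\,d(\|T_0\|-\|C\|)$.
\end{main}

\begin{main}{C}
For this flow, every sequence $t_j\to\infty$ has a subsequence along which $T_{t_j}\to T_\infty$ and $\mu_{t_j}\to\|T_\infty\|$, where $T_\infty$ is an integral cycle calibrated by $\alpha$. Its tangent cone at infinity is $C$, and
\[
\int|x^\perp|^2\,d\|T_\infty\|\le(2k+4)Y_0 .
\]
\end{main}

Thus, for conical data at infinity, the weak form of Wang's question has a positive answer in every Euclidean calibrated geometry. The initial cycle need not even be almost calibrated. For the K\"ahler calibrations this gives the following.

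\begin{main}{D}
Let $T_0$ be an integral $2p$-cycle in $\C^m$ that agrees with an effective algebraic cone outside a compact set. Then all limits of the flow are effective algebraic cycles. If $m=2$ and the cone is a union $\{F=0\}$ of $d$ distinct lines, every limit has an equation $F+Q=0$ with $\deg Q\le d-3$.
\end{main}

Theorem B comes from the second moment of the flow relative to the cone. Formally, $Y=\frac12\int|x|^2d(\mu_t-\|C\|)$ satisfies $\frac{d}{dt}Y\le-kE$, while the calibration forces $Y\ge0$. Each of the two moments is infinite, and near a singular cone there is no regularity theory to control their difference at infinity. So we prove both inequalities for Ilmanen's elliptic regularization \cite{il} in a large ball, with errors that vanish in the limit.

Two ingredients are classical: the calibrated monotonicity formula of Harvey and Lawson \cite{hl}, and the use of the dilation field to bound the area of a minimal submanifold by that of a cone. Miura and Rupp \cite{mr} study the excess along smooth flows under the name of calibration energy. J.~Lee \cite{le} uses it to prove a stationary counterpart of Theorem C for cycles that are regular at infinity. The topological side of Yau's problem in $\CP^2$ was recently solved without any flow; see \cite{lls} and the work of Gu cited there.

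We do not settle the convergence question in closed ambient manifolds. We also do not prove that the limit in Theorem C is independent of the subsequence, and the weak flow need not be an isotopy.

The paper is arranged as follows. In \S2 we recall the evolution of a parallel form. \S3 contains the linear algebra needed for Theorem A, which is proved in \S4. \S5 gives the lower bound for the second moment, and \S6 the estimates for the regularized flow. Theorems B, C and D are proved in \S7, \S8 and \S9.

\section{Evolution of a parallel form}

Let $P$ be an oriented $k$-plane with oriented orthonormal basis $e_1,\dots,e_k$. For $h\in{\rm Hom}(P,P^\perp)=P\otimes P^\perp$, put
\begin{align*}
\ell(h)&=\sum_i\alpha(e_1,\dots,h(e_i),\dots,e_k),\\
q(h)&=\sum_{i<j}\alpha(e_1,\dots,h(e_i),\dots,h(e_j),\dots,e_k).
\end{align*}
If $A$ is the second fundamental form of a submanifold tangent to $P$, we write $A_l=A(e_l,\cdot)$. The next formula is due to Wang \cite{w1,w2}.

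\begin{pro}
Along the mean curvature flow, $\eta=*\alpha$ satisfies $\nabla_l\eta=\ell(A_l)$ and
\begin{equation}\label{eta}
\frac{d}{dt}\eta=\Delta\eta+|A|^2\eta-2\sum_lq(A_l)+\rho(P),
\end{equation}
where $\rho(P)$ depends only on the tangent plane $P$ and the ambient curvature.
\end{pro}

\begin{proof}
Let $\xi=e_1\wedge\dots\wedge e_k$. Its derivative along $e_l$ is the sum of the terms obtained by replacing one $e_i$ with $A(e_l,e_i)$. Its time derivative is obtained in the same way from $\nabla^\perp_iH$. Differentiating once more, $\Delta\xi$ consists of three parts: $-|A|^2\xi$, the terms with one factor $\sum_l(\nabla_lA)(e_l,e_i)$, and twice the terms with two factors $A(e_l,e_i)$, $A(e_l,e_j)$, $i<j$. By the Codazzi equation, $\sum_l(\nabla_lA)(e_l,e_i)-\nabla_i^\perp H$ is an ambient curvature term. Now apply the parallel form $\alpha$.
\end{proof}

If $\alpha=\la J\cdot,\cdot\ra$ is the K\"ahler form of a K\"ahler surface, then by \cite[Proposition 4.1]{w1}
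\begin{equation}\label{ric}
\rho(P)=(1-\eta^2)Ric(Je_1,e_2).
\end{equation}

\section{Planes on which a form vanishes}

In this section $\alpha$ is a nonzero constant $k$-form on $\R^n$, and $2\le k\le n-2$. We call $P$ a regular null plane if $\alpha(P)=0$ and $\ell\ne0$. A symmetric $A$ is admissible at $P$ if $\ell(A_l)=0$ for all $l$.

\begin{lem}\label{dense}
The oriented planes with $\alpha(P)>0$ form a connected set. The regular null planes are dense among the planes with $\alpha(P)=0$.
\end{lem}

\begin{proof}
Take two frames $(v_i)$ and $(w_i)$. After a small perturbation, all the numbers $\alpha(w_1,\dots,w_j,v_{j+1},\dots,v_k)$ are nonzero. Suppose both frames are positive. Move the $v_j$ one at a time along segments to $\pm w_j$, choosing each sign so that $\alpha$ stays positive. The final frame is positive and spans the same plane as $(w_i)$. This proves the first claim.

A nonzero multilinear polynomial is harmonic, so it takes both signs near each of its zeros. Choose $(v_i)$ positive and $(w_i)$ negative near a given null frame, and move the $v_j$ to $w_j$ one at a time. On one of these segments $\alpha$ is an affine function that changes sign. Its zero is a regular null plane.
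\end{proof}

\begin{lem}\label{q}
If $\sum_lq(A_l)=0$ for every admissible $A$ at $P$, then $q=0$ at $P$.
\end{lem}

\begin{proof}
Fix independent $\nu,\nu'\in P^\perp$, and define $a,b\in P$ by $\ell(u\otimes\nu)=\la a,u\ra$ and $\ell(u\otimes\nu')=\la b,u\ra$. The form $q$ vanishes on maps of rank one, and
\[
c(u,w)=q(u\otimes\nu+w\otimes\nu')
\]
is a two-form on $P$. A change of basis in the span of $\nu,\nu'$ multiplies $c$ by the determinant. It suffices to show that $c=0$.

If $u\perp a$ and $w\perp b$, then $A=u\otimes u\otimes\nu+w\otimes w\otimes\nu'$ is admissible, and
\[
0=\sum_lq(A_l)=\la u,w\ra\,c(u,w).
\]
Hence $c$ vanishes on $a^\perp\times b^\perp$ unless these two subspaces are orthogonal.

If $a,b$ are dependent, change basis so that $a=0$. Then $b^\perp\subset\ker c$. If $a,b$ are independent, use the bases $\nu,\ \nu+s\nu'$ with $s\ne0$ small. Then $c$ vanishes on $a^\perp\times(a+sb)^\perp$, and two values of $s$ give $a^\perp\subset\ker c$. In either case the kernel of the two-form $c$ has codimension at most one, so $c=0$.
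\end{proof}

\begin{pro}\label{alg}
Either $n=4$ and $\alpha$ is a self-dual or anti-self-dual two-form, or there are a regular null plane $P$ and an admissible $A$ with $\sum_lq(A_l)>0$.
\end{pro}

\begin{proof}
Suppose the second alternative fails. Reversing the orientation of $P$ changes the sign of $q$, so the sum vanishes for all regular null planes and all admissible $A$. By the two lemmas, $q=0$ at every plane with $\alpha(P)=0$.

Let $(u_1,\dots,u_4,v_3,\dots,v_k)$ be an orthonormal $(k+2)$-frame, and let $\beta=\alpha(\cdot,\cdot,v_3,\dots,v_k)$ on the oriented span of the $u_i$. If $\beta$ vanishes on a two-plane, the equation $q=0$ shows that it vanishes on the orthogonal two-plane as well. Oriented two-planes are the sums $\xi^++\xi^-$ of a self-dual and an anti-self-dual bivector, each of length $1/\sqrt2$. The orthogonal plane is $\xi^+-\xi^-$. If $\beta^+$ and $\beta^-$ were both nonzero, we could arrange $\beta(\xi^+)=-\beta(\xi^-)\ne0$, a contradiction. Therefore
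\[
|\beta^+|^2\,|\beta^-|^2=0
\]
for every frame. When $n=4$ this is the first alternative.

Let $n\ge5$. Both factors are real analytic, so one of them vanishes identically on each component of the manifold of frames. If $n>k+2$ this manifold is connected, and changing the sign of $u_4$ exchanges the two factors. If $n=k+2$, then $k\ge3$. Changing the signs of both $u_4$ and $v_3$ preserves the components and again exchanges the factors. Thus $\beta=0$ for all frames, which contradicts $\alpha\ne0$.
\end{proof}

\section{Loss of positivity}

\begin{pro}\label{glue}
Let $\Sigma$ be closed and almost calibrated, and let $p\in\Sigma$. Suppose there are a regular null plane $P\subset T_pM$ and an admissible $A$ with
\begin{equation}\label{bad}
\rho(P)-2\sum_lq(A_l)<0 .
\end{equation}
Then the conclusion of Theorem A holds for $\Sigma$.
\end{pro}

\begin{proof}
We work in normal coordinates at $p$. Choose $\nu\in P^\perp$ such that the vector $a\in P$ defined by $\ell(\cdot\otimes\nu)=\la a,\cdot\ra$ is nonzero. For a graph over $P$, let $G$ be the value of $\alpha$ on its coordinate tangent vectors. Then $G$ is a positive multiple of $\eta$.

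Consider the graph of $u(x)=\frac12A(x,x)+u_3(x)\nu$, where $u_3$ is a cubic form. Since $A$ is admissible, $G$ and $dG$ vanish at $0$. The quadratic part of $G$ is $\partial_au_3$ plus terms that do not depend on $u_3$. Every quadratic form equals $\partial_au_3$ for some $u_3$, so we can arrange
\[
G=\delta|x|^2+O(|x|^3)
\]
for any given $\delta>0$. Then $\eta(p)=0$ and $\Delta\eta(p)=2k\delta$. By (\ref{bad}) we may fix $\delta$ so small that the right hand side of (\ref{eta}) is negative at $p$.

Next we join this germ to a positive plane. Let $\zeta$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $0\le\kappa\le1$ and small $s,r>0$, put
\[
\chi=\kappa+(1-\kappa)\zeta(|x|/r)^2,\qquad f=s\chi\la a,x\ra,
\]
\[
u_\kappa=\big(1-\zeta(|x|/2r)\big)u+f\nu .
\]
Let $G_\kappa$ be the function $G$ for the graph of $u_\kappa$. On $|x|\le2r$ we have changed the differential by a map with values in $\R\nu$, and $G$ is affine under such changes. The coefficients of $\alpha$ have vanishing first derivatives at $p$. Hence
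\[
G_\kappa=G+\la a,\nabla f\ra+O\big(|x|(|\nabla f|+|f|)\big).
\]
Since $\chi$ is radially nondecreasing, $\la a,\nabla f\ra\ge s|a|^2\chi$. Also $|\nabla f|+|f|\le cs\sqrt\chi$, where $c$ denotes constants independent of $r,s,\kappa$. For small $s$ and $r$ we obtain
\[
G_\kappa\ge\frac\delta2|x|^2+s|a|^2\chi-cs|x|\sqrt\chi
\ \ge\ \frac\delta4|x|^2+\frac s2|a|^2\chi .
\]
Fix such an $s$. On $2r\le|x|\le4r$ we have $G_\kappa=s|a|^2+O(r)$, which is positive for small $r$. For $|x|\ge4r$ the graph is the plane $P_s$, the graph of $s\la a,x\ra\nu$, and $\alpha(P_s)>0$.

We now insert these graphs into $\Sigma$. After a $C^1$-small deformation, $\Sigma$ is a coordinate plane near $p$. By Lemma \ref{dense} there is a path $g(\tau)$ in $SO(n)$, starting at the identity, that carries $T_p\Sigma$ to $P_s$ through positive planes. Let $\theta(|y|)$ be a logarithmic cut-off, equal to $1$ near $p$ and supported in a small ball, with $|y||\theta'|$ small. The maps $y\mapsto g(\tau\theta(|y|))y$, $0\le\tau\le1$, deform $\Sigma$ through almost calibrated submanifolds until it agrees with $P_s$ near $p$. Take $r$ small, replace this piece by the graph of $u_\kappa$, and call the result $\Sigma^\kappa$.

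For $\kappa>0$, $\Sigma^\kappa$ is almost calibrated. When $\kappa=1$ we may scale $u$ to zero while keeping $G=s|a|^2+O(r)$. So each $\Sigma^\kappa$ with $\kappa>0$ is joined to $\Sigma$ through almost calibrated submanifolds. The flow of $\Sigma^0$ has $\eta(p)=0$ and $\frac{d}{dt}\eta(p)<0$ at time zero, so $\eta(p)<0$ at a small positive time. By continuous dependence on the initial data, the same holds for $\Sigma^\kappa$ when $\kappa>0$ is small.
\end{proof}

We can now prove Theorem A.

\begin{proof}
Suppose the second alternative of Proposition \ref{alg} holds at a point of $\Sigma$. Then a large multiple of $A$ satisfies (\ref{bad}), and Proposition \ref{glue} applies.

Otherwise $n=4$, and $\alpha$ is a parallel two-form of comass one that is self-dual for a suitable orientation. It is therefore a K\"ahler form. If the metric is not Einstein, the anti-self-dual part of the Ricci form is nonzero at some point $p$. A Hamiltonian isotopy makes $\Sigma$ pass through $p$. The condition $\alpha(P)=0$ restricts only the self-dual part of $P$. So by (\ref{ric}) there is a Lagrangian plane $P\subset T_pM$ with $\rho(P)<0$. It is a regular null plane, and (\ref{bad}) holds with $A=0$.
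\end{proof}

\section{The second moment of a calibrated cone}

From now on $\alpha$, $C$ and $T_0$ are as in Theorem B. Integral currents are allowed to have locally finite mass, and we use their compactness and slicing theory from \cite{fe}. Put
\[
\phi=\tfrac12|x|^2,\qquad M_r=\|C\|(B_r)=M_1r^k,\qquad E_0=\int d(\|T_0\|-\|C\|).
\]
Let $R$ be so large that $T_0-C$ is supported in $B_R$. Denote by $C^R$ and $T^R$ the restrictions of $C$ and $T_0$ to $B_R$. They have the same boundary $\Gamma$, whose mass is $kM_R/R$. The mass of $T^R$ is $M_R+E_0$.

\begin{lem}\label{cone}
Let $S$ be an integral current in $\overline B_R$ with $\partial S=\Gamma$. Then $S(\alpha)=M_R$, and
\begin{align}
\|S\|(\{|x|>r\})&\ge M_R-M_r\qquad(0<r<R),\label{ext}\\
\int\phi\,d\|S\|&\ge\int\phi\,d\|C^R\|+\frac1{2k+4}\int|x^\perp|^2\,d\|S\|.\label{mom}
\end{align}
\end{lem}

\begin{proof}
Since $\alpha=\frac1kd(\iota_x\alpha)$, we have $S(\alpha)=\frac1k\Gamma(\iota_x\alpha)=C^R(\alpha)=M_R$. Let
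\[
f=(1-r^k/|x|^k)_+,\qquad \gamma=\tfrac1kf\,\iota_x\alpha,\qquad \hat x=x/|x| .
\]
On $|x|>r$,
\[
d\gamma=f\alpha+(1-f)\,d|x|\wedge\iota_{\hat x}\alpha .
\]
Given a $k$-plane, choose an oriented orthonormal basis with $e_2,\dots,e_k\perp x$. The form $d|x|\wedge\iota_{\hat x}\alpha$ takes the value $\la\hat x,e_1\ra\,\alpha(\hat x,e_2,\dots,e_k)$ on it. This is at most $|\hat x^T|\le1-\frac12|\hat x^\perp|^2$.

Apply Stokes' theorem, approximating $f$ by smooth radial functions supported in $|x|>r$. We get
\[
M_R-M_r=f(R)M_R=\Gamma(\gamma)\le\int_{|x|>r}\Big(1-\frac{r^k|x^\perp|^2}{2|x|^{k+2}}\Big)d\|S\| .
\]
This contains (\ref{ext}). Multiplying by $r$ and integrating over $0<r<R$ gives (\ref{mom}).
\end{proof}

Taking $S=T^R$ shows that $E_0\ge0$ and $Y_0\ge0$.

\section{Estimates for the regularized flow}

Let $\ep>0$ be small and set $R=\ep^{-1/(k+2)}$, so that $\ep R^{k+1}\to0$ as $\ep\to0$. On $\R^n\times\R$, with coordinates $(x,z)$, consider the weighted mass
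\[
\mathcal I(N)=\int e^{-z/\ep}\,d\|N\|
\]
of integral $(k+1)$-currents. Orient the half cylinder $T^R\times[0,\infty)$ so that its slices are $T^R$. Let $N$ minimize $\mathcal I$ among the currents in $\overline B_R\times[0,\infty)$ that have the same boundary as this half cylinder. Such an $N$ exists by compactness and lower semicontinuity.

The nearest point projection onto $\overline B_R\times[0,\infty)$ does not increase $\mathcal I$. Hence $N$ is also minimizing under all compactly supported changes in $\R^{n+1}$. Up to signs, $\partial N$ consists of the bottom $T^R\times\{0\}$ and the side $\Gamma\times[0,\infty)$.

Write $\partial_z=\nabla z+v$, where $\nabla z$ is tangent and $v$ is normal to $N$. For a vector field $W$, put
\[
\mathcal LW={\rm div}_NW-\frac1\ep\la W,v\ra .
\]

\begin{lem}\label{var}
For every smooth compactly supported $W$,
\[
\int\mathcal LW\,d\|N\|\le\int|W^\perp|\,d\|\partial N\|,
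\]
where $W^\perp$ is the component normal to $\partial N$.
\end{lem}

\begin{proof}
Move $N$ for time $s$ by the flow of $-e^{z/\ep}W$. This changes $\mathcal I$ by $-s\int\mathcal LW\,d\|N\|+o(s)$. The boundary is restored by attaching the current swept out by $\partial N$, whose weighted mass is at most $s\int|W^\perp|\,d\|\partial N\|+o(s)$. The lemma follows from minimality.
\end{proof}

Since $N$ is bounded in $x$ and lies in $z\ge0$, it is enough that $W$ vanish for large $z$. Moreover $\nabla z=0$ almost everywhere on each level set of $z$. So, by mollification, the lemma also applies to the piecewise linear functions of $z$ used below.

\begin{lem}\label{slab}
We have $\int|v|^2d\|N\|\le\ep E_0$. For $a\ge0$ and $h>0$,
\[
\|N\|(\{a\le z\le a+h\})\le h(M_R+E_0)+\ep E_0 .
\]
\end{lem}

\begin{proof}
The field $W=-\zeta(z)\partial_z$ is tangent to the side of $\partial N$. Lemma \ref{var} gives
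\begin{equation}\label{vert}
\int\Big(-\zeta'|\nabla z|^2+\frac\zeta\ep|v|^2\Big)d\|N\|\le|\zeta(0)|(M_R+E_0).
\end{equation}
Let $\zeta$ equal $1$ on $[0,a]$ and decrease linearly to $0$ at $a+h$. Then
\begin{equation}\label{vert2}
\frac1h\int_{a\le z\le a+h}|\nabla z|^2d\|N\|+\frac1\ep\int_{z\le a}|v|^2d\|N\|\le M_R+E_0 .
\end{equation}
In particular $\int|v|^2d\|N\|$ is finite. Almost every slice of $N$ has boundary $\Gamma$, and hence mass at least $M_R$. Since $|\nabla z|^2=1-|v|^2$, the first term in (\ref{vert2}) is at least $M_R-o(1)$ as $a\to\infty$. This proves the first claim. The second follows from the first and (\ref{vert2}).
\end{proof}

The time variable is $t=\ep z$. Let $S_t$ be the slice of $N$ at height $t/\ep$, regarded as a current in $\R^n$, and put $S_0=T^R$. Let $\sigma$ be $\ep$ times the push-forward of $\|N\|$ under $(x,z)\mapsto(x,\ep z)$. By the coarea formula, $\|S_t\|\,dt\le\sigma$. Therefore
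\[
e=\sigma-(*\alpha)\|S_t\|\,dt
\]
is a nonnegative measure. For an interval $I$ of times, we write $\sigma(I)$ and $e(I)$ for the measures of $\R^n\times I$. Then $e(I)=\sigma(I)-M_R|I|$. Lemma \ref{slab} and (\ref{ext}) give, for all $r>0$,
\begin{align}
e(I)&\le|I|E_0+\ep^2E_0,\label{e0}\\
\sigma(B_r\times I)&\le|I|(M_r+E_0)+\ep^2E_0 .\label{loc}
\end{align}
Neither bound involves $R$. The main estimate is the following.

\begin{pro}\label{key}
Fix $t,h>0$ and let $I=[t,t+h]$. As $\ep\to0$,
\begin{align}
k\,e([0,t])+\frac1{(2k+4)h}\int_I\int|x^\perp|^2\,d\|S_s\|\,ds&\le Y_0+o(1),\label{k1}\\
\frac1h\,e(I)&\le\frac{Y_0}{kt}+o(1).\label{k2}
\end{align}
\end{pro}

\begin{proof}
Let $\chi$ equal $1$ on $[0,t]$, decrease linearly to $0$ on $I$, and vanish afterwards. Below, $\chi$ and $\chi'$ are evaluated at $\ep z$. We have ${\rm div}_Nx=k+|v|^2$ and $\la x,\nabla z\ra=-\la x,v\ra$. Hence
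\begin{align*}
\mathcal L(\ep\chi x)&=\ep\chi(k+|v|^2)-\ep^2\chi'\la x,v\ra-\chi\la x,v\ra,\\
\mathcal L(\chi\phi\,\partial_z)&=\ep\chi'\phi(1-|v|^2)-\frac1\ep\chi\phi|v|^2-\chi\la x,v\ra .
\end{align*}
The last terms cancel for $W=\ep\chi x-\chi\phi\,\partial_z$, and we get
\[
\mathcal LW\ge\ep(k\chi-\chi'\phi)-\ep^2R|\chi'|-\ep R^2|\chi'||v|^2 .
\]
By Lemma \ref{slab}, the integrals of the two error terms are $O(\ep R^{k+1})$ and $O(\ep^2R^2)$. Both tend to zero.

On the bottom of $\partial N$ we have $|W|\le\phi+\ep R$, and $\ep R(M_R+E_0)\to0$. On the side, $\partial_z$ is tangent, so $|W^\perp|\le\ep\chi R$. The side therefore contributes at most $kM_R\int\chi\,ds$. Lemma \ref{var} now gives
\[
\int(k\chi-\chi'\phi)\,d\sigma\le\int\phi\,d\|T^R\|+kM_R\int_0^\infty\chi\,ds+o(1).
\]
Because $\int\phi\,d\|T^R\|=\int\phi\,d\|C^R\|+Y_0$, this can be written as
\[
k\int\chi\,de+\Big(\frac1h\int_{\R^n\times I}\phi\,d\sigma-\int\phi\,d\|C^R\|\Big)\le Y_0+o(1).
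\]
Apply (\ref{mom}) to each slice $S_s$, $s\in I$. This proves (\ref{k1}).

For (\ref{k2}), use (\ref{vert}) with the function $\zeta$ that increases linearly from $0$ to $1$ on $[0,t/\ep]$ and returns linearly to $0$ at $(t+h)/\ep$. Together with $\int|v|^2d\|N\|\le\ep E_0$, it gives
\[
\frac{\sigma(I)}h\le\frac{\sigma([0,t])}t+\frac{\ep^2E_0}h .
\]
Subtract $M_R$ from both sides and apply (\ref{k1}).
\end{proof}

\section{Long time existence}

\begin{dfn}\label{weak}
A weak mean curvature flow of $T_0$ consists of an integral Brakke flow $\mu_t$ and integral cycles $T_t$, $t\ge0$, such that $T_t$ is weakly continuous in $t$, $\|T_t\|\le\mu_t$, and $\mu_t\to\mu_0=\|T_0\|$ as $t\to0$. Its excess $E(t)$ is the total mass of the nonnegative measure
\[
e_t=\mu_t-(*\alpha)\|T_t\| .
\]
\end{dfn}

This is a version of Ilmanen's enhanced motion. For a smooth flow, $E=\int(1-*\alpha)\,d\mu_t$. In general $E$ also counts any mass of $\mu_t$ that has cancelled in $T_t$. Since $T_0-C$ is a compactly supported cycle and $\alpha$ is exact, $E(0)=E_0$.

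We use three standard facts about Brakke flows \cite{br}, \cite[\S\S7--8]{il}.
\begin{enumerate}
\item[(a)] Integral Brakke flows on open sets exhausting Euclidean space, with locally uniform mass bounds, have a subsequence that converges at every time to an integral Brakke flow.
\item[(b)] Suppose these flows lie in $\R^n\times\R$ and move by vertical translation, with speeds tending to infinity. Then at all but countably many times the limit is $\mu_t\times dz$, where $\mu_t$ is an integral Brakke flow in $\R^n$.
\item[(c)] The one-sided limits of a Brakke flow exist, and $\mu_{t+}\le\mu_t\le\mu_{t-}$.
\end{enumerate}

We now prove Theorem B.

\begin{proof}
Away from its boundary, $N$ has mean curvature $-v/\ep$. So the translates $N-(t/\ep)\partial_z$ form an integral Brakke flow there. For $t$ bounded away from zero, their boundaries leave every compact set as $\ep\to0$. Their masses are locally bounded, by (\ref{loc}) with $|I|=\ep$. By (a) and (b), a subsequence converges to $\mu_t\times dz$, where $\mu_t$, $t>0$, is an integral Brakke flow.

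Test this convergence against $\psi(x,t)\theta(z)$, with $\int\theta\,dz=1$, and integrate in $t$. Substituting $t=\ep z-\ep z'$, where $z'$ is the argument of $\theta$, we see that $\sigma\to\mu_t\,dt$ on $t>0$. By (\ref{loc}) and (c),
\begin{equation}\label{growth}
\mu_t(B_r)\le M_r+E_0\qquad\text{for all }r,t>0 .
\end{equation}

Next we construct $T_t$. Let $\beta$ be a smooth $k$-form with compact support in $B_r$, $r<R$. The projection of $N$ to $\R^n$ has Jacobian $|v|$. By Stokes' theorem, Lemma \ref{slab} and (\ref{loc}), for almost all $a<b$, and also for $a=0$,
\begin{align*}
|S_b(\beta)-S_a(\beta)|&\le\sup|d\beta|\int_{B_r\times[a/\ep,\,b/\ep]}|v|\,d\|N\|\\
&\le\sup|d\beta|\;E_0^{1/2}\big((b-a)(M_r+E_0)+\ep^2E_0\big)^{1/2}.
\end{align*}
After passing to a further subsequence, $S_t\to T_t$ for almost every $t$, where $T_t$ is a weakly continuous family of cycles that starts at $T_0$.

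By Fatou's lemma and the compactness theorem for integral currents, for almost every $t$ the cycle $T_t$ is integral and $\|T_t\|\le\mu_t$. Approaching any given time from above and using (\ref{growth}) and (c), we get both properties for all $t>0$.

We also have $e\to e_t\,dt$. The total mass of a nonnegative measure is lower semicontinuous. Thus (\ref{k1}) gives $\int_0^\infty E\,dt\le Y_0/k$, while (\ref{e0}) and (\ref{k2}) give
\[
\frac1h\int_t^{t+h}E(s)\,ds\le\min\Big\{E_0,\frac{Y_0}{kt}\Big\}.
\]
So $E(t)\le\min\{E_0,Y_0/kt\}$ for almost every $t$. By (c) and the continuity of $T_t$, we have $E(t)\le\liminf_{s\uparrow t}E(s)$. Hence the bound holds for every $t>0$.

It remains to check the initial condition. Let $\mu$ be any limit of $\mu_t$ as $t\to0$. Then $\mu\ge\|T_0\|$, and $\mu-(*\alpha)\|T_0\|$ has total mass at most $E_0$. The measure $\|T_0\|-(*\alpha)\|T_0\|$ already has mass $E_0$. Therefore $\mu=\|T_0\|$.
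\end{proof}

\section{Convergence at infinity}

Decay of the excess alone would not prevent the flow from drifting away from $C$. The second term of (\ref{k1}) does. Let $\pi(x)=x/|x|$. Fix a smooth function $\zeta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\zeta_r=\zeta(|x|/r)$.

\begin{pro}\label{asym}
For all $t>0$,
\begin{equation}\label{perp}
\int|x^\perp|^2\,d\|T_t\|\le(2k+4)Y_0 .
\end{equation}
For every smooth $(k-1)$-form $\beta$ on $S^{n-1}$ there is a constant $c$, independent of $t$, such that for all $r\ge1$
\begin{equation}\label{link}
|(T_t-C)(d\zeta_r\wedge\pi^*\beta)|\le c\,r^{-1-k/2}.
\end{equation}
\end{pro}

\begin{proof}
For a unit simple $k$-vector $\xi$ we have $|x^\perp|^2=|x\wedge\xi|^2/|\xi|$. The right hand side is nonnegative, continuous, convex in $\xi$, and homogeneous of degree one in $\xi$. By Reshetnyak's theorem \cite{re}, its integral is lower semicontinuous under weak convergence of vector-valued measures. Applied to $S_s\,ds$ and (\ref{k1}), this gives (\ref{perp}) on average over every time interval, hence at almost every time. Applied to the continuous family $T_t$, it gives (\ref{perp}) at every time.

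Let $2r<R$. Since $S_s-C^R$ is a cycle, it vanishes on $d(\zeta_r\pi^*\beta)$. On a $k$-plane at $x$, the form $\pi^*d\beta$ is bounded by $c|x^\perp||x|^{-k-1}$. In particular it vanishes on $C$. Therefore
\[
|(S_s-C)(d\zeta_r\wedge\pi^*\beta)|\le c\int_{|x|\ge r}\frac{|x^\perp|}{|x|^{k+1}}\,d\|S_s\| .
\]
Summing (\ref{loc}) over dyadic annuli gives, for $I=[t,t+h]$ and $\ep^2\le h$,
\[
\frac1h\int_I\int_{|x|\ge r}|x|^{-2k-2}\,d\|S_s\|\,ds\le c\,r^{-k-2}.
\]
Average the previous inequality over $I$ and use the Cauchy-Schwarz inequality with (\ref{k1}). Letting $\ep\to0$ and then $h\to0$ proves (\ref{link}).
\end{proof}

We now prove Theorem C.

\begin{proof}
By (\ref{growth}), after passing to a subsequence, $T_{t_j}$ converges to an integral cycle $T_\infty$, and $\mu_{t_j}$ converges to a measure $\mu_\infty\ge\|T_\infty\|$. Since $E(t_j)\to0$,
\[
\mu_\infty=(*\alpha)\|T_\infty\|\le\|T_\infty\|\le\mu_\infty .
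\]
So $\mu_\infty=\|T_\infty\|$, and $T_\infty$ is calibrated. The estimates (\ref{growth}), (\ref{perp}) and (\ref{link}) all pass to $T_\infty$.

Thus $T_\infty$ is mass minimizing with Euclidean volume growth. By the monotonicity formula, every blow-down sequence subconverges to an integral cone $C'$. The form $d\zeta_r\wedge\pi^*\beta$ is the pull-back of $d\zeta_1\wedge\pi^*\beta$ under $x\mapsto x/r$. Hence (\ref{link}) implies
\[
C'(d\zeta_1\wedge\pi^*\beta)=C(d\zeta_1\wedge\pi^*\beta).
\]
For a cone, this number is the value of its link on $\beta$. So the links of $C'$ and $C$ agree, and $C'=C$.
\end{proof}

\section{Applications}

We now take $\alpha=\omega^p/p!$ on $\C^m$ and prove Theorem D.

\begin{proof}
By King's theorem \cite{ki}, an integral cycle calibrated by $\omega^p/p!$ is an effective holomorphic chain. By Stoll's theorem \cite{st}, an analytic set of pure dimension $p$ with volume $O(r^{2p})$ in $B_r$ is algebraic. The first assertion follows from Theorem C and (\ref{growth}).

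For the second, choose unitary coordinates $(z,w)$ and normalize $F$ so that $F=\prod_{i=1}^d(w-c_iz)$. The curve $T_\infty$ has tangent cone $\{F=0\}$ at infinity, with multiplicity one. So it has degree $d$ and leading form $F$. For large $|z|$ its branches are
\[
w_i(z)=c_iz+\sum_{j\ge0}a_{ij}z^{-j}.
\]
On such a branch, $|x^\perp|^2$ times the area element equals
\[
|w_i-zw_i'|^2=\Big|\sum_{j\ge0}(j+1)a_{ij}z^{-j}\Big|^2
\]
times the area element of the $z$-plane. By Theorem C this is integrable, so $a_{i0}=a_{i1}=0$. The defining polynomial $\prod_i(w-w_i(z))$ therefore differs from $F$ only by terms of total degree at most $d-3$.
\end{proof}

We end with two remarks.

\begin{rem}
Suppose $C$ is the only calibrated cycle with tangent cone $C$ at infinity and with $x^\perp\in L^2$. Then Theorem C shows that the whole flow converges to $C$, however large the initial perturbation is. By Theorem D, this is the case for a union of two distinct complex lines in $\C^2$.
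\end{rem}

\begin{rem}
Every embedded symplectic surface of degree $d$ in $\CP^2$ is symplectically isotopic to one that agrees with $d$ distinct concurrent lines outside a neighborhood of their common point \cite[Proposition 7.2]{lls}. Theorem D applies to the affine part of this surface, with the flat metric on $\C^2$. Our proof does not extend to the Fubini-Study metric. It uses the dilation field, and it uses the condition at infinity to hold the directions of the lines fixed.
\end{rem}

\end{document}
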